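\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thmB}{Theorem~\ref{thm:spectra}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ri}{R_\infty}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\phee}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
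\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title[Twisted conjugacy and undecidability]{Twisted conjugacy and undecidability in soluble linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group has property~$\Ri$ if each of its automorphisms has infinitely many twisted conjugacy classes. Here we address the problem of determining which soluble linear groups have this property, and we show that it has no algorithmic solution. Property~$\Ri$ is undecidable for finitely presented metabelian groups, and even for the subgroups of finite index in one fixed torsion-free, finitely presented, metabelian group of triangular matrices. We deduce this by showing that every recursively enumerable set of positive integers, multiplied by an absolute constant, is the set of finite Reidemeister numbers of one of these subgroups. In particular, the problem of Dekimpe, Lins de Araujo and Santos Rego of describing the groups with~$\Ri$ in a given quasi-isometry class has no effective solution in general.
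\end{abstract}

\maketitle

\section{Introduction}

Twisted conjugacy entered topology through the work of Nielsen and Reidemeister, where it sorts the fixed points of a map into classes. Given a group $G$ and $\phee\in\Aut(G)$, two elements $g,g'\in G$ are \emph{$\phee$-conjugate} if $g'=hg\phee(h)^{-1}$ for some $h\in G$. The number of $\phee$-conjugacy classes is the \emph{Reidemeister number} $R(\phee)$, and
\[
\Spec_R(G)=\{R(\phee)\mid \phee\in\Aut(G)\}\subseteq\N\cup\{\infty\}
\]
is the \emph{Reidemeister spectrum} of $G$. (Throughout, $\N=\{1,2,\dots\}$.) One says that $G$ has \emph{property~$\Ri$} if $\Spec_R(G)=\{\infty\}$.

Following Fel'shtyn and Hill~\cite{FH}, a main goal of the theory has been to classify the groups with~$\Ri$. Among soluble groups both behaviours are common \cite{GWexp,GWwreath,GWnil}, and several sufficient criteria are available. Taback and Wong~\cite{TW} proved~$\Ri$ for all groups quasi-isometric to generalized soluble Baumslag--Solitar groups. Gon\c{c}alves and Kochloukova~\cite{GK} gave a criterion in terms of $\Sigma$-invariants. Lins de Araujo and Santos Rego \cite{LSR,LSR2} gave criteria for groups of triangular matrices over integral domains, and used one of them to construct solvmanifolds whose self-homotopy equivalences all have Nielsen number zero.

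Two general problems stand behind these results. The first, highlighted in~\cite{LSR}, is to determine which finitely generated linear groups have~$\Ri$; as observed there, the known soluble examples follow no evident pattern. The second, posed by Dekimpe, Lins de Araujo and Santos Rego \cite[Section~1.1]{DLSR}, is to describe which groups have~$\Ri$ inside the quasi-isometry class of a group with~$\Ri$. We show that neither problem can be solved effectively, already in derived length two.

\begin{thm}\label{thm:undecidable}
There is no algorithm that decides whether a finitely presented metabelian group has property~$\Ri$. More precisely, there exist a torsion-free, finitely presented, metabelian group $\Gamma\leq\GL_n(\Q(t))$ and subgroups $\Gamma_1,\Gamma_2,\ldots$ of finite index in $\Gamma$ with the following properties.
\begin{enumerate}
\item Given $e\in\N$, one can compute a finite presentation of $\Gamma_e$ together with the matrices of its generators.
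\item The set $\{e\in\N\mid \Gamma_e\text{ has property }\Ri\}$ is not recursively enumerable.
\end{enumerate}
\end{thm}

The groups $\Gamma_e$ are pairwise commensurable, hence quasi-isometric, and they are conjugate to groups of upper triangular matrices over $\Q(\ii,t)$, where $\ii^2=-1$. Part~(2) excludes more than a decision procedure: any sufficient criterion for~$\Ri$ whose hypotheses can be confirmed by a finite computation must miss infinitely many of the $\Gamma_e$ that have~$\Ri$.

Theorem~\ref{thm:undecidable} follows from our main technical result, which determines the whole Reidemeister spectrum of the subgroups in question.

\begin{thm}\label{thm:spectra}
There exists a torsion-free, finitely presented, metabelian group $\Gamma\leq\GL_n(\Q(t))$ such that, for every recursively enumerable set $S\subseteq\N$, some subgroup $\Gamma_S$ of finite index in $\Gamma$ satisfies
\[
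\Spec_R(\Gamma_S)=\{2430\,s\mid s\in S\}\cup\{\infty\}.
\]
The action of $\Gamma$ on the cosets of $\Gamma_S$ can be computed from any algorithm that enumerates $S$.
\end{thm}

Let us illustrate the statement. One subgroup of finite index in $\Gamma$ has $2430$ as its only finite Reidemeister number. For another, the finite Reidemeister numbers are the primes multiplied by $2430$. A third has property~$\Ri$ if and only if Goldbach's conjecture is true. For spectra of more familiar nilpotent and metabelian groups, see \cite{KR,FG}.

The article has two parts. Section~\ref{sec:decision} gives some background, explains the main mechanism on $2\times2$ matrices, and deduces Theorem~\ref{thm:undecidable} from Theorem~\ref{thm:spectra}. The second part proves Theorem~\ref{thm:spectra}. We collect auxiliary results in Section~\ref{sec:lemmata} and translate Diophantine equations into a problem about units of an order in Section~\ref{sec:order}. In Section~\ref{sec:proof} we restate the theorem more precisely, construct $\Gamma$, and compute the spectra. Section~\ref{sec:arithmetic} closes with a question on $S$-arithmetic groups.

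\section{Decision problems and property \texorpdfstring{$\Ri$}{R-infinity}}\label{sec:decision}

Finitely generated metabelian groups are algorithmically well behaved in many respects. For instance, their word and conjugacy problems are solvable \cite{BCR,Noskov}, so the usual reductions from an unsolvable word problem are not available. There are also positive results on Reidemeister numbers. Dekimpe and Tertooy~\cite{DT} compute $R(\phee)$ for a given endomorphism of a virtually polycyclic group, and Tertooy~\cite{Tertooy} gives a formula for it. Dekimpe, Kaiser and Tertooy~\cite{DKT} compute the spectrum of a crystallographic group with finite outer automorphism group. We are not aware of an earlier undecidability result for property~$\Ri$ in a class of soluble groups.

Our reduction is from Hilbert's tenth problem, which Roman'kov~\cite{Romankov} and Remeslennikov~\cite{Remeslennikov} applied to endomorphisms and epimorphisms of nilpotent groups. The construction borrows several known ideas. The base ring is that of Baumslag's finitely presented metabelian group~\cite{Baumslag}, and finite presentability comes from the theorem of Bieri and Strebel~\cite{BS}. Realizing a prescribed ring as the centralizer of a few operators goes back to Corner and Brenner \cite{Corner,Brenner}. Automorphisms of finite order on an abelian quotient are a standard source of finite Reidemeister numbers \cite{GWexp,GWwreath}. Finally, as in \cite{TW,LSR}, we control automorphisms through the algebraic relations among diagonal entries.

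The new ingredient is a way to turn finiteness of $R(\phee)$ into polynomial equations. For an automorphism $C$ of $\Z^n$, finiteness of $R(C)$ is the inequation $\det(1-C)\neq0$. Over the ring $R$ below, which has Krull dimension two, it says that $\det(1-C)$ is a \emph{unit} (Lemma~\ref{lem:cokernel}). We will see that such a unit is determined by its value at one point, so that its derivatives there are prescribed.

\subsection{A first step towards Theorem~\ref{thm:spectra}: squaring a variable}\label{sec:ring}

The following notation is kept throughout:
\[
R=\Z[t,t^{-1},(t-1)^{-1}],\qquad \pi=2t-3,\qquad k=R/\pi R,\qquad D=R/\pi^2R.
\]
Since $2(t-1)=1+\pi$ and $2t=3+\pi$, the integers $2$ and $3$ are invertible in $D$. Hence $k=\Z[\tfrac16]$, the map $R\to k$ is evaluation at $\tfrac32$, and
\[
D=k\oplus k\veps,\qquad\text{where }\veps=t-\tfrac32=\tfrac{\pi}{2}\text{ and }\veps^2=0.
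\]
A bar denotes reduction modulo $\pi^2$, but we write $t$ for $\bar t$. The units of $R$ are the elements $\pm t^a(t-1)^b$. As $\tfrac32$ and $\tfrac12$ are multiplicatively independent,
\begin{equation}\label{eq:injective}
\text{two units of $R$ that are congruent modulo $\pi$ are equal.}
\end{equation}

\begin{pps}\label{pps:square}
Let $x_0,x,y\in k$ and $N=\left(\begin{smallmatrix}x&-y\\ x_0&-x\end{smallmatrix}\right)$. If there exists $C\in\Mat_2(R)$ such that $\bar C=t+\veps N$ and both $C$ and $1-C$ are invertible, then $x_0y=x^2$. Conversely, such a $C$ exists if $x_0=1$ and $y=x^2$.
\end{pps}

\begin{proof}
By~\eqref{eq:injective} we have $\det C=t^2$ and $\det(1-C)=(1-t)^2$. Therefore $\tr C=2t$ and $\det(C-t)=0$. Write $C-t=\pi N'$. Then $\det N'=0$ and $N'\equiv N/2 \pmod\pi$, so that $x_0y-x^2=\det N=0$.

For the converse, lift $x$ to $\tilde x\in R$ and put
\[
C=t+\pi(t-1)\begin{pmatrix}\tilde x&-\tilde x^2\\ 1&-\tilde x\end{pmatrix}.
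\]
Then $\bar C=t+\veps N$, and $C-t$ is nilpotent, so $C$ and $1-C$ are invertible.
\end{proof}

Linear relations among the entries of several such matrices $N$ define a subalgebra of a product of matrix rings. In this way we can impose any system of homogeneous quadratic equations. Such a system always has the zero solution, and much of Section~\ref{sec:order} serves to force $x_0=1$.

\subsection{Proof of Theorem~\ref{thm:undecidable}}\label{sec:firstproof}

Fix a standard effective enumeration $W_1,W_2,\ldots$ of the recursively enumerable subsets of $\N$. Take $\Gamma$ as in Theorem~\ref{thm:spectra}, fix a finite presentation of $\Gamma$ and the matrices of its generators, and put $\Gamma_e=\Gamma_{W_e}$. Given $e$, we compute the action of $\Gamma$ on the cosets of $\Gamma_e$. The Reidemeister--Schreier process then yields a finite presentation of $\Gamma_e$ whose generators are explicit words in those of $\Gamma$. This proves~(1).

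The group $\Gamma_e$ has~$\Ri$ if and only if $W_e=\varnothing$. The set of such $e$ is not recursive by Rice's theorem, and its complement is recursively enumerable. Hence it is not recursively enumerable, which proves~(2). \qed

\section{Reidemeister numbers, units, lifts of matrices}\label{sec:lemmata}

We begin with a well-known addition formula; cf.~\cite{GWexp}.

\begin{lem}\label{lem:addition}
Let $G=A\rtimes Q$, where $A$ is abelian and $Q$ is free abelian of finite rank. Suppose that $\phee\in\Aut(G)$ preserves $A$, and let $\phee'\in\Aut(A)$ and $\bar\phee\in\Aut(Q)$ be the induced automorphisms. If $\det(1-\bar\phee)=0$, then $R(\phee)=\infty$. Otherwise
\[
R(\phee)=\sum_q|\coker(1-q\phee')|,
\]
where $q\in Q$ runs over representatives of the $|\det(1-\bar\phee)|$ elements of $\coker(1-\bar\phee)$.
\end{lem}

\begin{proof}
The $\phee$-conjugacy classes map onto the $\bar\phee$-conjugacy classes, which are the elements of $\coker(1-\bar\phee)$. This gives the first claim. If $\det(1-\bar\phee)\neq0$, then $\bar\phee$ fixes only the identity, so two elements of a coset $Aq$ can only be $\phee$-conjugate by an element $b\in A$. Such a $b$ sends $aq$ to $(a+b-q\phee'(b))q$, and the formula follows.
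\end{proof}

If an automorphism $\beta$ of an abelian group $A_1\oplus A_2\oplus A_3$ permutes the three summands cyclically, then eliminating $A_2$ and $A_3$ gives
\begin{equation}\label{eq:cyclic}
\coker(1-\beta)\cong\coker(1-\beta^3|_{A_1}).
\end{equation}

Besides $R$ we shall use the ring $\tR=R[\tfrac1{30}]$.

\begin{lem}\label{lem:cokernel}
Let $A\in\{R,\tR\}$ and let $\beta$ be an endomorphism of a finitely generated torsion-free $A$-module $B$. If $\coker\beta$ is finite, then $\beta$ is bijective and $\beta^{-1}\in A[\beta]$.
\end{lem}

\begin{proof}
The ring $A$ is a unique factorization domain in which every prime ideal $\mathfrak q$ of height one has infinite index. Hence $(\coker\beta)_{\mathfrak q}=0$, and $\beta$ is an automorphism of the free $A_{\mathfrak q}$-module $B_{\mathfrak q}$. Thus the characteristic polynomial of $\beta$ on $B\otimes_A\Q(t)$ has coefficients in $A_{\mathfrak q}$ and constant term in $A_{\mathfrak q}^\times$, for every such $\mathfrak q$. It therefore has coefficients in $A$ and constant term in $A^\times$. Now apply the Cayley--Hamilton theorem.
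\end{proof}

A unit $c\in R^\times$ is called \emph{exceptional} if $1-c$ is also a unit. In the next lemma we use the identification $R/(t^2+1)\cong\Z[\ii,\tfrac12]$ given by $t\mapsto\ii$.

\begin{lem}\label{lem:exceptional}
If $c,c'\in R$ are exceptional units and $c'\equiv-c\pmod{t^2+1}$, then $\{c,c'\}=\{t,t^{-1}\}$.
\end{lem}

\begin{proof}
The constants $\pm1$ are not exceptional. So an exceptional unit is a rational map of the Riemann sphere of some degree $d\geq1$, and it takes the values $0,1,\infty$ only at the points $0,1,\infty$. By the Riemann--Hurwitz formula, the preimage of three points has at least $d+2$ elements. Hence $d=1$, and the exceptional units are
\[
t,\quad \frac1t,\quad 1-t,\quad\frac1{1-t},\quad\frac t{t-1},\quad\frac{t-1}t.
\]
At $t=\ii$ the first two take the values $\pm\ii$, and the other four take values with positive real part.
\end{proof}

\begin{lem}\label{lem:lifting}
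Let $B=\Diag(b_1,b_2,E)\in\Mat_5(D)$, where $b_1,b_2\in D$ and $E\in\Mat_3(D)$ has a cyclic vector. Suppose that $\det B=\bar u$ and $\det(1-B)=\bar v$ for some $u,v\in R^\times$. Then there exists $A\in\Mat_5(R)$ such that $\bar A=B$, $\det A=u$ and $\det(1-A)=v$.
\end{lem}

\begin{proof}
Choose $G\in\GL_3(D)$ conjugating $E$ to a companion matrix. The matrix $\Diag(\det G^{-1},1,G)$ lies in $\SL_5(D)$. Since $k$ is Euclidean and $\veps$ is nilpotent, this group is generated by elementary matrices, so the matrix lifts to $\SL_5(R)$. We may therefore assume that $E$ is a companion matrix.

Lift $b_1,b_2$ to $\beta_1,\beta_2\in R$ and put $g=(Y-\beta_1)(Y-\beta_2)\in R[Y]$. Let $h\in R[Y]$ be a monic cubic lifting the characteristic polynomial of $E$. Modulo $\pi^2$ we have $(gh)(0)\equiv-u$ and $(gh)(1)\equiv v$. In particular, $g(0)$ and $g(1)$ are invertible modulo every power of $\pi$. After adding to $h$ a suitable polynomial of degree at most one that is divisible by $\pi^2$, we may assume that both congruences hold modulo $\pi^6$. There is then $\ell\in R[Y]$ of degree at most one such that
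\[
\Phi=gh+\pi^6\ell\qquad\text{satisfies}\qquad\Phi(0)=-u,\quad\Phi(1)=v.
\]
Let $A$ be the matrix of multiplication by $Y$ on $\Q(t)[Y]/(\Phi)$ in the basis
\[
e_1=1,\quad e_2=\pi^{-2}(Y-\beta_1),\quad e_3=\pi^{-4}g,\quad e_4=Ye_3,\quad e_5=Y^2e_3.
\]
We have $Ye_1=\beta_1e_1+\pi^2e_2$ and $Ye_2=\beta_2e_2+\pi^2e_3$, while
\[
h(Y)e_3=-\pi^2\ell(Y)\in\pi^2(Re_1+Re_2).
\]
So $A$ has entries in $R$ and $\bar A=B$. Its characteristic polynomial is $\Phi$, which gives the two determinants.
\end{proof}

\section{From Diophantine equations to units of an order}\label{sec:order}

\subsection{A universal system of equations}

Recall the sets $W_e$ from Section~\ref{sec:firstproof}. Let $p_e$ be the $e$-th prime greater than $3$, and consider the recursively enumerable set
\[
\mathcal W=\{(s,p_e)\mid e\in\N,\ s\in W_e\}\subseteq\Z^2.
\]
A set is \emph{Diophantine} over a ring if it is a coordinate projection of the solution set of a finite system of polynomial equations over that ring. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Davis}, every recursively enumerable subset of $\Z^2$ is Diophantine over $\Z$.

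It is also known that $\Z$ is Diophantine over $k=\Z[\tfrac16]$. Indeed, each local ring $\Z_{(p)}$ is Diophantine over $\Q$ by work of J.~Robinson \cite{Robinson}; see also \cite[Chapter~4]{Shlapentokh}. Rational unknowns can be written as quotients of unknowns in $k$, because $x\in k$ is nonzero exactly when $xy=(5z-1)(7z-1)$ has a solution $y,z\in k$. Finally, $\Z=k\cap\Z_{(2)}\cap\Z_{(3)}$.

Thus $\mathcal W$ is Diophantine over $k$. By adding unknowns and using the identity $2xy=(x+y)^2-x^2-y^2$, we can make all equations affine-linear in the unknowns and their squares. Hence there exist $r\geq2$ and a $k$-submodule $L\leq k^{2r+1}$ such that
\begin{equation}\label{eq:W}
\mathcal W=\{(x_1,x_2)\mid x_1,\dots,x_r\in k,\ (1,x_1,\dots,x_r,x_1^2,\dots,x_r^2)\in L\}.
\end{equation}
For $\mathbf x=(x_0,x_1,\dots,x_r,y_1,\dots,y_r)\in L$ we write
\[
N_i=\begin{pmatrix}x_i&-y_i\\x_0&-x_i\end{pmatrix},\qquad(\mu_1,\nu_1)=(x_0,0),\qquad(\mu_2,\nu_2)=(0,x_1).
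\]

\subsection{The order \texorpdfstring{$\Lambda$}{Lambda} and two of its modules}

Let $\Lambda$ be the set of all tuples
\[
\lambda=(c,c',A_1,A_2,C_1,\dots,C_r)\in R\times R\times\Mat_5(R)^2\times\Mat_2(R)^r
\]
for which there exists $\mathbf x=\mathbf x(\lambda)\in L$ such that
\begin{equation}\label{eq:order}
\begin{aligned}
\bar C_i&=\bar c+\veps N_i&&(1\leq i\leq r),\\
\bar A_j&=\Diag\bigl(\bar c+\veps(3\mu_j+36\nu_j),\ \bar c'+\veps w_j,\ E_j\bigr)&&(j=1,2),
\end{aligned}
\end{equation}
with arbitrary $w_j\in k$ and $E_j\in\Mat_3(D)$. The vector $\mathbf x(\lambda)$ is determined by $\lambda$. The scalars from $R$ lie in $\Lambda$ and have $\mathbf x=0$. Moreover, $\Lambda$ is closed under sums and products, the map $\mathbf x$ is additive, and
\begin{equation}\label{eq:leibniz}
\mathbf x(\lambda\tilde\lambda)=c(\tfrac32)\,\mathbf x(\tilde\lambda)+\tilde c(\tfrac32)\,\mathbf x(\lambda).
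\end{equation}
So $\Lambda$ is an $R$-algebra, finitely generated and torsion-free as an $R$-module. For a prime $p>3$, the set
\[
\Lambda_p=\{\lambda\in\Lambda\mid x_2(\lambda)\in pk\}
\]
is an $R$-subalgebra of index at most $p$. If all components of $\lambda\in\Lambda$ are invertible, then $\lambda^{-1}\in R[\lambda]$ by the Cayley--Hamilton theorem. In particular $\lambda\in\Lambda^\times$ in this case, and $\Lambda_p^\times=\Lambda_p\cap\Lambda^\times$.

Next we define left $\Lambda$-modules $U=U_0\oplus U_1\oplus U_2$ and $V=V_0\oplus V_1\oplus V_2$ by the following table, in which $j=1,2$.
\[
\begin{array}{c|cccc}
&U_0&V_0&U_j&V_j\\ \hline
R\text{-module}&R/(t^2+1)&R/(t^2+1)&D&D^3\\
\lambda\text{ acts as}&c&c'&\bar c-\veps\mu_j&E_j
\end{array}
\]
These are module structures by~\eqref{eq:leibniz}, and $U$ and $V$ are torsion-free as abelian groups. Let $P=\Z\oplus\Z^3$ and define an additive map $\eta\colon P\to\Hom_R(U,V)$ by
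\[
\eta(n,v)(u_0,u_1,u_2)=(nu_0,\,u_1v,\,u_2v).
\]
Then $\eta$ is injective, the maps $\eta(z)$ with $z\in P$ have trivial common kernel, and their images generate $V$.

\begin{dfn}
A pair $(\lambda,\theta)\in\Lambda\times\GL(P)$ is \emph{admissible} if $\lambda$ and $1-\lambda$ are units of $\Lambda$, $\det(1-\theta)\neq0$, and
\begin{equation}\label{eq:intertwine}
\lambda\,\eta(z)=\eta(\theta z)\,\lambda\qquad\text{as maps $U\to V$, for all }z\in P.
\end{equation}
\end{dfn}

The goal of this section is the following.

\begin{pps}\label{pps:admissible}
For every $e\in\N$ one has
\[
\{\,|\det(1-\theta)|\ \mid\ (\lambda,\theta)\text{ is admissible and }\lambda\in\Lambda_{p_e}\}=\{10s\mid s\in W_e\}.
\]
\end{pps}

\subsection{Proof of Proposition~\ref{pps:admissible}}

We first compute the effect of the $5\times5$ blocks. For $\tau\in\GL_3(\Z)$ write
\[
F(Y)=\det(1-Y\tau)=1+a_1Y+a_2Y^2+\delta Y^3,\qquad\kappa=1+\delta-4F(1).
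\]
Here $\delta=-\det\tau=\pm1$.

\begin{lem}\label{lem:block}
Let $\mu,\nu,w\in k$ and
\[
B=\Diag\bigl(t+\veps(3\mu+36\nu),\ t^{-1}+\veps w,\ (t-\veps\mu)\tau\bigr)\in\Mat_5(D).
\]
Then $\det B$ and $\det(1-B)$ are both reductions of units of $R$ if and only if
\[
4a_1+6a_2+9\delta=-3,\qquad w=-16\nu,\qquad 20\nu=\kappa(1-\mu).
\]
\end{lem}

\begin{proof}
Recall that $t=\tfrac32+\veps$ in $D$. We have
\[
\det B=-\delta t^3\bigl(1+\veps(24\nu+\tfrac32w)\bigr).
\]
By~\eqref{eq:injective}, this is the reduction of a unit if and only if $w=-16\nu$. Next,
\begin{equation}\label{eq:det}
\det(1-B)=-\frac{(t-1)^2}{t}\,\bigl(1+\veps(6\mu+72\nu-3w)\bigr)\,F(t-\veps\mu).
\end{equation}
For this to be invertible, $F(\tfrac32)$ must be a unit of $k$. The integer
\[
8F(\tfrac32)=8+12a_1+18a_2+27\delta
\]
is odd and congruent to $-1$ modulo $3$. It is therefore a unit of $k$ if and only if it equals $-1$, that is, if and only if $4a_1+6a_2+9\delta=-3$.

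Assume that this holds. Then
\[
4F'(\tfrac32)=4a_1+12a_2+27\delta=3\delta-12F(1),
\]
and so $F'(\tfrac32)/F(\tfrac32)=6-6\kappa$. Since $(t-1)^3=\tfrac18(1+6\veps)$, we obtain
\[
F(t-\veps\mu)=-\tfrac18\bigl(1+\veps(1-\mu)(6-6\kappa)\bigr)
=-(t-1)^3\bigl(1-\veps(6\mu+6\kappa(1-\mu))\bigr).
\]
Substituting in~\eqref{eq:det} gives
\[
\det(1-B)=t^{-1}(t-1)^5\bigl(1+\veps(72\nu-3w-6\kappa(1-\mu))\bigr).
\]
By~\eqref{eq:injective}, this is the reduction of a unit if and only if the coefficient $72\nu-3w-6\kappa(1-\mu)$ vanishes. For $w=-16\nu$ this reads $20\nu=\kappa(1-\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pps:admissible}]
Let $(\lambda,\theta)$ be admissible with $\lambda\in\Lambda_{p_e}$. As $\lambda$ preserves every $U_j$ and every $V_j$, condition~\eqref{eq:intertwine} shows that $\theta$ preserves both summands of $P$. Since $\det(1-\theta)\neq0$, we have $\theta=(-1)\oplus\tau$ with $\tau\in\GL_3(\Z)$ and $F(1)\neq0$. Now~\eqref{eq:intertwine} is equivalent to
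\begin{equation}\label{eq:ties}
c'\equiv-c\pmod{t^2+1}\qquad\text{and}\qquad E_j=(\bar c-\veps\mu_j)\tau\quad(j=1,2).
\end{equation}
The units $c$ and $c'$ are exceptional, so $\{c,c'\}=\{t,t^{-1}\}$ by Lemma~\ref{lem:exceptional}. The pair $(\lambda^{-1},\theta^{-1})$ is again admissible, with $\lambda^{-1}\in\Lambda_{p_e}$ and $|\det(1-\theta^{-1})|=|\det(1-\theta)|$. We may thus assume that $c=t$ and $c'=t^{-1}$.

Lemma~\ref{lem:block} now applies to $\bar A_1$ and $\bar A_2$, and yields
\[
\kappa(1-x_0)=0\qquad\text{and}\qquad 20x_1=\kappa.
\]
Because $1+\delta\in\{0,2\}$ and $F(1)$ is a nonzero integer, we have $\kappa\neq0$. Hence $x_0=1$. Applying Proposition~\ref{pps:square} to the matrices $C_i$ gives $y_i=x_i^2$ for all $i$. So $(x_1,x_2)\in\mathcal W$ by~\eqref{eq:W}. Then $x_2$ is a prime lying in $p_ek$, whence $x_2=p_e$ and $x_1\in W_e$. Finally, $\kappa=20x_1$ is divisible by $4$, so $\delta=-1$ and $F(1)=-5x_1$. Thus $|\det(1-\theta)|=2|F(1)|=10x_1$.

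Conversely, let $s\in W_e$. By~\eqref{eq:W} there is $\mathbf x\in L$ with $x_0=1$, $x_1=s$, $x_2=p_e$ and $y_i=x_i^2$ for all $i$. Let $\tau\in\GL_3(\Z)$ be the companion matrix with
\[
F(Y)=1-(15s+3)Y+(10s+3)Y^2-Y^3.
\]
Then $4a_1+6a_2+9\delta=-3$, $F(1)=-5s$ and $\kappa=20s$. Put
\[
c=t,\qquad c'=t^{-1},\qquad w_j=-16\nu_j,\qquad E_j=(t-\veps\mu_j)\tau.
\]
Both $(\mu_1,\nu_1)=(1,0)$ and $(\mu_2,\nu_2)=(0,s)$ satisfy $20\nu=\kappa(1-\mu)$, and each $E_j$ has a cyclic vector. By Lemmas~\ref{lem:block} and~\ref{lem:lifting} there are matrices $A_j$ satisfying~\eqref{eq:order} such that $A_j$ and $1-A_j$ are invertible. Proposition~\ref{pps:square} provides matrices $C_i$ with the same properties. We obtain $\lambda\in\Lambda_{p_e}$ with $\lambda,1-\lambda\in\Lambda^\times$. Since~\eqref{eq:ties} holds, the pair $(\lambda,\theta)$ with $\theta=(-1)\oplus\tau$ is admissible, and $|\det(1-\theta)|=10s$.
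\end{proof}

\section{Theorem~\ref{thm:spectra} and its proof}\label{sec:proof}

We now restate the theorem in the form in which it will be proved.

\begin{thmB}
There exist a torsion-free, finitely presented, metabelian group $\Gamma\leq\GL_n(\Q(t))$ and an action of $\Gamma$ on $\Z[\tfrac16]^3$ by affine transformations with the following property. For a prime $p>3$, let $\Gamma(p)$ be the stabilizer of the origin in the induced action on $\F_p^3$. Then, for all $e\in\N$,
\[
\Spec_R(\Gamma(p_e))=\{2430\,s\mid s\in W_e\}\cup\{\infty\}.
\]
\end{thmB}

This implies the version in the introduction. An algorithm enumerating $S$ provides an index $e$ with $S=W_e$, and we take $\Gamma_S=\Gamma(p_e)$. The action of $\Gamma$ on $\F_{p_e}^3$ is obtained by reducing finitely many fixed rational numbers modulo $p_e$.

The idea is to build a module $M$ whose symmetries are described by the pairs satisfying~\eqref{eq:intertwine}, and then to take three copies of $M$. An automorphism of finite Reidemeister number will have to permute the copies cyclically, and its cube will give an admissible pair.

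\subsection{Construction of the groups}

Choose generators $u_1,\dots,u_m$ of the $R$-module $\Lambda\oplus U\oplus V$, each lying in one of the three summands. Let
\[
X=X_0\oplus X_1\oplus\dots\oplus X_m\oplus U\oplus V,
\]
where every $X_i$ is a copy of $\Lambda$. We identify the first summand of $\Lambda\oplus U\oplus V$ with $X_0$, and we extend each $\eta(z)$ to an endomorphism of $X$ that vanishes on the $X_i$ and on $V$. Note that $\eta(z)\eta(z')=0$. Define three endomorphisms of the left $\Lambda$-module $X$ as follows.
\begin{itemize}
\item $f_3$ is the identity.
\item $f_4$ acts on the $m+3$ displayed summands by pairwise distinct integers.
\item $f_5$ maps $X_0$ diagonally into $X_1\oplus\dots\oplus X_m$, sends $\xi\in X_i$ to $\xi u_i$ for $1\leq i\leq m$, and vanishes on $U\oplus V$.
\end{itemize}

Put $M=X\oplus X\oplus\tR$. For $f\in\End_R(X)$, let $\hat f$ be the endomorphism $(x,x',y)\mapsto(0,f(x),0)$ of $M$. The product of any two such endomorphisms is zero. Let $T$ be the free abelian group on $g_1,\dots,g_5$. We let $T\times P$ act on $M$ according to the following table.
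\[
\begin{array}{c|cccccc}
&g_1&g_2&g_3&g_4&g_5&z\in P\\ \hline
X\oplus X&t&t-1&1+\hat f_3&1+\hat f_4&1+\hat f_5&1+\widehat{\eta(z)}\\
\tR&t&t-1&2&3&5&1
\end{array}
\]
The group $T$ acts faithfully on $\tR$ and $P$ acts faithfully on $X\oplus X$, so the action is faithful. The module $M$ is finitely generated over $\Z[T\times P]$. Now set
\begin{align*}
Q&=\{(q_1,q_2,q_3)\in(T\times P)^3\mid q_1q_2q_3\in P\},\\
\Gamma&=M^3\rtimes Q\leq\bigl(M\rtimes(T\times P)\bigr)^3.
\end{align*}
Thus $Q$ consists of the triples whose $T$-components have product $1$, and $\Gamma$ is a finitely generated, torsion-free, metabelian group. For $i=1,2,3$ let
\[
H_i=\{(q_1,q_2,q_3)\in Q\mid q_i\in P\}.
\]
Then $Q/H_i\cong T$, $H_iH_j=Q$ for $i\neq j$, and $H_1\cap H_2\cap H_3=P^3$.

To define the affine action, let $\chi\colon T\times P\to k^\times$ send $g_1$ to $\tfrac32$, $g_2$ to $\tfrac12$, and $g_3,g_4,g_5$ and $P$ to $1$. Let $\omega\colon M\to k$ send $(x,x',y)$ to $x_2(\xi)$, where $\xi\in\Lambda$ is the $X_0$-coordinate of $x$. By~\eqref{eq:leibniz} we have $\omega(qa)=\chi(q)\omega(a)$ for $q\in T\times P$ and $a\in M$. So $M\rtimes(T\times P)$ acts on $k$ by $(a,q)\cdot y=\chi(q)y+\omega(a)$, and $\Gamma$ acts on $k^3$ coordinatewise. For a prime $p>3$ we get
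\[
\Gamma(p)=M_p^3\rtimes Q,\qquad\text{where }M_p=X^{(p)}\oplus X\oplus\tR
\]
and $X^{(p)}\leq X$ is the $R$-submodule of finite index obtained by replacing $X_0$ with $\Lambda_p$.

\begin{lem}\label{lem:linear}
The group $\Gamma$ embeds in $\GL_n(\Q(t))$ for some $n$, and its image is triangularizable over $\Q(\ii,t)$.
\end{lem}

\begin{proof}
Let $f=\pi^2(t^2+1)$. The $R$-torsion submodule of $X$ is the direct summand $U\oplus V$, which is annihilated by $f$ and is torsion-free over $\Z$. Hence $X$ embeds in the finite-dimensional $\Q(t)$-vector space
\[
\bigl(X\otimes_R\Q(t)\bigr)\oplus\bigl((X/fX)\otimes_\Z\Q(t)\bigr),
\]
on which all $R$-endomorphisms of $X$ act linearly. Also $\tR\subseteq\Q(t)$. So $M^3$ embeds equivariantly in a finite-dimensional representation of $Q$ over $\Q(t)$. As $Q$ acts faithfully, $\Gamma$ embeds in the affine group of this space. The elements of $Q$ commute and their eigenvalues lie in $\Q(\ii,t)$, which gives the last claim.
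\end{proof}

\begin{lem}\label{lem:fp}
The group $\Gamma$ is finitely presented.
\end{lem}

\begin{proof}
For a nonzero homomorphism $v\colon Q\to\mathbb R$, let $Q_v=\{q\in Q\mid v(q)\geq0\}$. By the theorem of Bieri and Strebel \cite[Theorem~A]{BS}, it suffices to show that for every such $v$ the module $M^3$ is finitely generated over $\Z Q_v$ or over $\Z Q_{-v}$.

Let $Q$ act on $R$ and on $\tR$ through its $i$-th coordinate. On $R$, the elements $g_1$ and $g_2$ act as $t$ and $t-1$, while $g_3,g_4,g_5$ and $P$ act trivially; on $\tR$ the action is as above. Letting $i$ vary, we get six cyclic $\Z Q$-modules, and $M^3$ has a finite filtration whose factors are quotients of these. So it is enough to find one sign that works for all six.

A cyclic module is generated by one element over $\Z Q_v$ if it is annihilated by some $1-\sum n_qq$ with $v(q)>0$ for all $q$ in the sum. If $v(H_i)\neq0$, then an element $1-h$ with $h\in H_i$ shows that both signs work for the two modules of index $i$. As $v$ vanishes on at most one $H_i$, it remains to treat that index. We regard $v$ as a nonzero homomorphism on $Q/H_i\cong T$.

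If the numbers $0,v(g_1),v(g_2)$ are not all equal, then their minimum or their maximum is attained only once. After replacing $v$ by $-v$ if necessary, it is the minimum. The element $g_1-g_2-1$ annihilates both modules, and dividing it by its term of smallest $v$-value gives what we need. Otherwise $v(g_j)\neq0$ for some $j\geq3$, and we may assume that $v(g_j)<0$. On each of the two modules $g_j$ acts as an integer $b$, and we use $1-bg_j^{-1}$.
\end{proof}

\subsection{Automorphisms of \texorpdfstring{$\Gamma(p)$}{Gamma(p)}}

Fix a prime $p>3$ and $\phee\in\Aut(\Gamma(p))$. Write $M_{(1)},M_{(2)},M_{(3)}$ for the three copies of $M_p$. Since $g_1-1$ acts invertibly on $M_p$, the subgroup $M_p^3$ is the derived subgroup of $\Gamma(p)$. So $\phee$ induces automorphisms $\phee'$ of $M_p^3$ and $\bar\phee$ of $Q$, and they satisfy $\phee'(qa)=\bar\phee(q)\phee'(a)$.

\begin{lem}\label{lem:permutation}
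There is a permutation $\sigma$ of $\{1,2,3\}$ such that $\phee'(M_{(i)})=M_{(\sigma(i))}$ for all $i$. Moreover, $\bar\phee$ preserves $P^3$ and acts on $Q/P^3\leq T^3$ by permuting the coordinates according to $\sigma$.
\end{lem}

\begin{proof}
The associated primes of the $R$-modules $X$ and $X^{(p)}$ are $0$, $\pi R$ and $(t^2+1)R$. The module $M_p$ has the submodule $0\oplus X\oplus\tR$ with quotient $X^{(p)}$. It follows that the associated primes of the $\Z Q$-module $M_{(i)}$ are the kernels of the four epimorphisms from $\Z Q$ onto
\[
\tR,\qquad R,\qquad k,\qquad\Z[\ii,\tfrac12]
\]
given by the $i$-th coordinate. These four rings are pairwise nonisomorphic, and all four maps factor through $\Z[Q/H_i]\cong\Z T$.

Now $\bar\phee$ permutes the associated primes of $M_p^3$ and preserves the isomorphism types of their residue rings. In particular it permutes the three primes with residue ring $\tR$. As $T$ embeds in $\tR^\times$, the group $H_i$ is the kernel of the $i$-th map $Q\to\tR^\times$. Hence $\bar\phee(H_i)=H_{\sigma(i)}$ for some permutation $\sigma$, and $\bar\phee(P^3)=P^3$. We also have
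\[
M_{(i)}=\{a\in M_p^3\mid(h-1)^2a=0\text{ for all }h\in H_i\},
\]
because for $j\neq i$ some element of $H_i$ acts on $M_{(j)}$ as $t$. Thus $\phee'(M_{(i)})=M_{(\sigma(i))}$.

Let $\gamma_i\in\Aut(T)$ be the map $Q/H_i\to Q/H_{\sigma(i)}$ induced by $\bar\phee$. Since $\bar\phee$ preserves the set of triples in $T^3$ with product $1$, the three maps $\gamma_i$ are equal to a single $\gamma$. By the above, $\gamma$ induces ring automorphisms of the quotients $k$ and $\tR$ of $\Z T$. The ring $k$ has no nontrivial automorphisms, so $\gamma(g)g^{-1}$ lies in $T\cap\ker\chi=\langle g_3,g_4,g_5\rangle$ for all $g\in T$. The automorphism of $\tR$ therefore sends $t$ to $\rho t$ and $t-1$ to $\rho'(t-1)$ for some $\rho,\rho'\in\Q$. From $\rho t-1=\rho'(t-1)$ we get $\rho=\rho'=1$. So this automorphism is trivial, and hence so is $\gamma$.
\end{proof}

If $\sigma$ is the identity or a transposition, then $\bar\phee$ has nontrivial fixed points on $Q/P^3$, and $R(\phee)=\infty$ by Lemma~\ref{lem:addition}. Assume from now on that $\sigma$ is a $3$-cycle. Then $1-\bar\phee$ has determinant $3^5$ on $Q/P^3$.

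The $i$-th factor of $P^3$ consists of those elements of $P^3$ that act trivially on $M_{(j)}$ for $j\neq i$. So $\bar\phee$ permutes these three factors cyclically. Let
\[
\alpha\in\Aut(M_p)\qquad\text{and}\qquad\theta\in\GL(P)
\]
be the restrictions of $(\phee')^3$ and $\bar\phee^{\,3}$ to the first copies of $M_p$ and $P$. At this point $\alpha$ is only known to be additive. By~\eqref{eq:cyclic},
\begin{equation}\label{eq:top}
|\det(1-\bar\phee)|=3^5\,|\det(1-\theta)|.
\end{equation}

\begin{lem}\label{lem:return}
There exists $\lambda\in\Lambda_p^\times$ such that $(\lambda,\theta)$ satisfies~\eqref{eq:intertwine}. Furthermore, $M_p$ has a filtration invariant under $\alpha$ and $P$, with factors
\[
X^{(p)}/V,\quad V,\quad X/V,\quad V,\quad\tR
\]
from top to bottom. The group $P$ acts trivially on these factors, and $\alpha$ acts as $\lambda$ on the first four and as a unit of $\tR$ on the last.
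\end{lem}

\begin{proof}
Since $\bar\phee^{\,3}$ is trivial on $Q/P^3$, there are $z_1,\dots,z_5\in P$ such that, as operators on $M_p$,
\begin{equation}\label{eq:semilinear}
\alpha g_j\alpha^{-1}=g_j\bigl(1+\widehat{\eta(z_j)}\bigr),\qquad\alpha\,\widehat{\eta(z)}\,\alpha^{-1}=\widehat{\eta(\theta z)}\quad(z\in P).
\end{equation}
The operators $g_3-2$ and $\alpha g_3\alpha^{-1}-2$ both have kernel $\tR$ and image $X^{(p)}\oplus X$. So $\alpha$ preserves these two summands. On $X^{(p)}\oplus X$, the operators $g_3-1$ and $\alpha g_3\alpha^{-1}-1$ both have as image a subgroup of finite index in $0\oplus X$. As $X^{(p)}$ is torsion-free over $\Z$, it follows that $\alpha$ preserves $0\oplus X$.

Let $\alpha^-$ and $\alpha^+$ be the automorphisms induced by $\alpha$ on the submodule $0\oplus X$ and on the quotient $X^{(p)}$. By~\eqref{eq:semilinear} with $j=1$, these two maps and $\alpha|_{\tR}$ commute with $t$. Hence $\alpha^\pm$ are $R$-linear and $\alpha|_{\tR}$ is multiplication by a unit. The other relations in~\eqref{eq:semilinear} give the following identities on $X^{(p)}$:
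\begin{align}
\alpha^-f_j&=(f_j+\eta(z_j))\,\alpha^+&&(j=3,4,5),\label{eq:rel1}\\
\alpha^-\eta(z)&=\eta(\theta z)\,\alpha^+&&(z\in P).\label{eq:rel2}
\end{align}
For $j=3$ this says that $\alpha^+=(1-\eta(z_3))\alpha^-$. We use this formula to extend $\alpha^+$ to an automorphism of $X$. Since $X^{(p)}$ has finite index in the torsion-free group $X$, the identities \eqref{eq:rel1} and~\eqref{eq:rel2} then hold on all of $X$.

The maps $\eta(z)$ have common kernel $K=X_0\oplus\dots\oplus X_m\oplus V$, and their images generate $V$. By~\eqref{eq:rel2} we have $\alpha^+K=K$ and $\alpha^-V=V$. It follows from~\eqref{eq:rel1} with $j=3$ that $\alpha^+$ and $\alpha^-$ agree on $K$, and that they induce the same automorphism $\beta$ of
\[
X/V=X_0\oplus\dots\oplus X_m\oplus U.
\]
By~\eqref{eq:rel1}, $\beta$ commutes with the maps induced by $f_4$ and $f_5$. Commuting with $f_4$, it preserves each summand. Commuting with $f_5$ on $X_0$, it acts in the same way on all the $X_i$. Let $\lambda\in\Lambda$ be the image of $1\in X_0$ under $\beta$. Evaluating $\beta f_5=f_5\beta$ at $1\in X_i$ gives $\beta(u_i)=\lambda u_i$ whenever $u_i$ lies in $\Lambda$ or in $U$. As $\beta$ is $R$-linear, it is left multiplication by $\lambda$ on all of $X/V$. In particular $\lambda\in\Lambda^\times$, by Lemma~\ref{lem:cokernel}.

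On $K$, the map $\alpha^+=\alpha^-$ commutes with $f_4$. So it preserves each $X_i$ and acts there as $\lambda$. Since $\alpha^+$ preserves $X^{(p)}\cap X_0=\Lambda_p$, we get $\lambda\in\Lambda_p$. If $u_i\in V$, then evaluating~\eqref{eq:rel1} for $j=5$ at $1\in X_i$ gives $\alpha^-(u_i)=\lambda u_i$. Thus $\alpha^\pm$ act as $\lambda$ on $V$ as well.

Finally, for $u\in U$ we have $\alpha^+u\in\lambda u+V$. So~\eqref{eq:rel2} becomes $\lambda\eta(z)u=\eta(\theta z)\lambda u$, which is~\eqref{eq:intertwine}. The required filtration is
\[
M_p\supseteq V\oplus X\oplus\tR\supseteq0\oplus X\oplus\tR\supseteq0\oplus V\oplus\tR\supseteq\tR\supseteq0.\qedhere
\]
\end{proof}

\subsection{Computing the spectrum}

\begin{pps}\label{pps:spectrum}
For every prime $p>3$, the finite elements of $\Spec_R(\Gamma(p))$ are exactly the numbers $3^5|\det(1-\theta)|$, where $(\lambda,\theta)$ is admissible and $\lambda\in\Lambda_p$.
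\end{pps}

\begin{proof}
Suppose that $R(\phee)<\infty$. Then $\sigma$ is a $3$-cycle, and we take $\alpha$, $\theta$ and $\lambda$ as above. By Lemma~\ref{lem:addition} and~\eqref{eq:top} we have $\det(1-\theta)\neq0$. For $q\in Q$, the map $q\phee'$ permutes the $M_{(i)}$ cyclically, and
\[
(q\phee')^3=q\,\bar\phee(q)\,\bar\phee^{\,2}(q)\,(\phee')^3.
\]
The element $q\bar\phee(q)\bar\phee^{\,2}(q)$ lies in $P^3$, because the three $T$-components of $q$ have product $1$. Let $z_q\in P$ be its first coordinate. Lemma~\ref{lem:addition} and~\eqref{eq:cyclic} give
\begin{equation}\label{eq:sum}
R(\phee)=\sum_q|\coker(1-z_q\alpha)|,
\end{equation}
a sum of $3^5|\det(1-\theta)|$ terms.

Taking $q=1$, we see that $1-\alpha$ has finite cokernel on $M_p$. It then has finite cokernel on the quotients $X^{(p)}/V$ and $\tR$, and hence on the direct summand $X_1=\Lambda$ of the former. By Lemma~\ref{lem:cokernel}, $1-\alpha$ is bijective on $\tR$ and $1-\lambda\in\Lambda_p^\times$. So $(\lambda,\theta)$ is admissible. Moreover, each $1-z_q\alpha$ is bijective on all factors of the filtration in Lemma~\ref{lem:return}, and therefore on $M_p$. Every term of~\eqref{eq:sum} thus equals $1$, and $R(\phee)=3^5|\det(1-\theta)|$.

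Conversely, let $(\lambda,\theta)$ be admissible with $\lambda\in\Lambda_p$. Let $\alpha$ act on $M_p$ as $\lambda$ on $X^{(p)}\oplus X$ and as $t$ on $\tR$. Then $\alpha$ commutes with $T$, and $\alpha z\alpha^{-1}=\theta z$ as operators for all $z\in P$, by~\eqref{eq:intertwine}. Hence $\alpha$ and $\mathrm{id}_T\times\theta$ define an automorphism $\psi$ of $M_p\rtimes(T\times P)$. The formula
\[
\phee(h_1,h_2,h_3)=(\psi(h_3),h_1,h_2)
\]
defines an automorphism of $\bigl(M_p\rtimes(T\times P)\bigr)^3$ that restricts to an automorphism of $\Gamma(p)$. Its cube induces the given $\alpha$ and $\theta$, so~\eqref{eq:top} and~\eqref{eq:sum} hold for it. As $1-\lambda$ and $1-t$ are units, all terms in~\eqref{eq:sum} equal $1$. Thus $R(\phee)=3^5|\det(1-\theta)|$.
\end{proof}

\noindent\textbf{Completing the proof of Theorem~\ref{thm:spectra}.}
The group $\Gamma$ is torsion-free and metabelian by construction, and it is linear and finitely presented by Lemmas~\ref{lem:linear} and~\ref{lem:fp}. By Propositions~\ref{pps:admissible} and~\ref{pps:spectrum}, the finite Reidemeister numbers of $\Gamma(p_e)$ are the numbers $3^5\cdot10s=2430s$ with $s\in W_e$. The identity of $\Gamma(p_e)$ has infinite Reidemeister number by Lemma~\ref{lem:addition}. \qed

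\section{A question on arithmetic groups}\label{sec:arithmetic}

Our groups are torsion-free and contain abelian subgroups of infinite rank, so they are not $S$-arithmetic. In particular, Theorem~\ref{thm:undecidable} does not bear on the conjecture about $S$-arithmetic subgroups of Borel groups stated in~\cite{LSR}. The method does not carry over to that setting either. In a ring of $S$-integers every nonzero ideal has finite index, so Lemma~\ref{lem:cokernel} fails, and finiteness of a cokernel is again an inequation. This leaves the following.

\begin{qst}
Is there an algorithm that decides property~$\Ri$ for all finitely generated soluble $S$-arithmetic groups over global fields?
\end{qst}

\end{document}
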